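\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H^3}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cat}{\mathrm{Cat}}

\begin{document}
\title{The Extrinsic Penrose Inequality in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\HH$ be a properly embedded mean-convex surface with a distinguished end asymptotic to a smooth curve at infinity. We assign a conformally invariant mass $m_+(S)$ to this end. Let $A_S=2\pi(\cosh a-1)$ be the least area needed to separate it from the other ends, on which nothing is assumed. We prove
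\[
m_+(S)\geq\sinh a\cosh a,
\]
with equality for $a>0$ exactly when the exterior is a half-catenoid. The curve at infinity may have any shape. No topological hypothesis is needed if it is a round circle or if $S$ is area-minimizing. For a round circle the inequality is stronger than its usual form in terms of energy and momentum. We also prove a sharp lower bound for the renormalized area of a surface with two ends in terms of $A_S$, again with rigidity. It gives the optimal bound for holographic mutual information by the entanglement wedge cross-section in $\HH$, and a lower bound for the necks of area-minimizing surfaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The Riemannian Penrose inequality bounds the mass of an asymptotically flat manifold of nonnegative scalar curvature from below in terms of the area of its horizon. It is due to Huisken--Ilmanen and Bray in dimension three \cite{HI,Bray}, and Bi--Zhu recently treated all dimensions \cite{BiZhu}. Zhu showed that the horizon can be traded for the least area that separates one end from the others \cite{Zhu}. The asymptotically hyperbolic version, conjectured in \cite{Wang}, has been much harder. Neves showed that inverse mean curvature flow need not detect the mass \cite{Neves}, and a proof for spherical conformal infinity appears in the recent preprint \cite{OpenAI}.

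In the extrinsic theory, a mean-convex surface takes the place of the manifold and the catenoid takes the place of Schwarzschild space. Volkmann defined the mass $m$ of an asymptotically flat surface in $\mathbb R^3$ and recorded Huisken's conjecture that $m\geq\sqrt{|D|/\pi}$ for an outermost free-boundary minimal surface $D$ \cite{Volkmann}. Eichmair and Koerber proved it by finding a monotone quantity for minimal capillary surfaces \cite{EK}. Li then removed the horizon for planar surfaces with additional, uncontrolled ends \cite{Li}. For asymptotically hyperbolic manifolds with noncompact boundary there is a positive mass theorem \cite{AdL}, but we know of no extrinsic Penrose inequality.

Hyperbolic space raises a question that does not arise in $\mathbb R^3$. Every smooth closed curve at infinity bounds a minimal surface, so there is no single background against which to measure an end. We prove a sharp inequality in which the curve at infinity is arbitrary.

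We use the model $\HH=\{(y,x):y\in\mathbb R^2,\ x>0\}$ with metric $x^{-2}(|dy|^2+dx^2)$. Let $M\subset\HH$ be a connected open set with smooth properly embedded boundary $S$, possibly disconnected. Let $\nu_S$ be the outward unit normal and $H_S=\operatorname{div}_S\nu_S$. We write $P(G;O)$ for the perimeter of a set $G$ in an open set $O$.

Let $\Omega\subset\mathbb R^2$ be a bounded open set with smooth boundary $\Gamma$. Let $r$ be the signed distance to $\Gamma$, negative in $\Omega$. Near $\Gamma$, let $\sigma$ be the arclength parameter of the nearest point, and let $k_\Gamma$ be the curvature, equal to $1$ for the unit disk. Fix a small $r_0>0$ and set
\[
U_\delta=\{r<r_0,\ 0<x<\delta\}.
\]

\begin{definition}
\label{def:end}
An open set $M$ has an \emph{asymptotically hyperbolic end over $\Omega$} if, for some $x_0>0$,
\[
M\cap U_{x_0}=\{r<u(\sigma,x)\}\cap U_{x_0},
\qquad
u=-\tfrac12k_\Gamma x^2+u_3(\sigma)x^3+o(x^3),
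\]
where $u\in C^3(\Gamma\times[0,x_0])$ and $|u|<r_0/2$. Points with $r\leq-r_0$ are understood to belong to the first set. We call $M_+=M\cap U_{x_0}$ the \emph{distinguished end}.
\end{definition}

Area-minimizing surfaces with smooth ideal boundary have this form \cite{HardtLin,Tonegawa}. The coefficient $u_3$ is the first one that $\Gamma$ does not determine locally \cite{GW,AM}.

\begin{definition}
\label{def:mass}
A \emph{reference region} is an open set $W\subset M$ with the following properties. Its boundary $\Sigma_\infty$ is a smooth minimal surface. It has an asymptotically hyperbolic end over $\Omega$, with graph function $u^0$, and $W\setminus U_{x_0}$ is bounded. Finally, it minimizes perimeter in $\HH$ among subsets of $M$ that differ from it by a bounded set. The \emph{mass aspect} and the \emph{mass} of the distinguished end are
\begin{equation}
\mu=3(u_3-u_3^0)\geq0,
\qquad
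m_+(S)=\left(\frac1{2\pi}\int_\Gamma\sqrt\mu\,d\sigma\right)^2.
\label{eq:mass}
\end{equation}
\end{definition}

When $H_S\geq0$, reference regions come from the asymptotic Plateau problem \cite{Anderson} with $S$ as a barrier. We do not use that construction and regard $W$ as given. The hyperbolic distance between $S$ and $\Sigma_\infty$ is asymptotic to $\mu x^2/3$. Hence $\sqrt\mu\,d\sigma$ and $m_+(S)$ are invariant under isometries of $\HH$.

\begin{definition}
\label{def:exterior}
An \emph{exterior region} is a set $G\subset M$ of locally finite perimeter such that $G\triangle M_+$ is bounded. The \emph{separating area} is
\[
A_S=\inf\{P(G;M):G\text{ is an exterior region}\}.
\]
\end{definition}

To describe the model, write the metric as $dR^2+\sinh^2R\,d\vartheta^2+\cosh^2R\,dz^2$. The catenoid $\Cat_a$ is the minimal surface of revolution whose waist is the circle $\{R=a,\ z=0\}$. The angle $\theta$ at which it crosses the planes $\{z=\text{const}\}$ satisfies the conservation law
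\begin{equation}
\sinh R\cosh R\,\sin\theta=\sinh a\cosh a.
\label{eq:catenoid}
\end{equation}
A totally geodesic disk of radius $R$ has area $A=2\pi(\cosh R-1)$. We set
\[
\Phi(A)=\sinh R\cosh R=\frac{(A+2\pi)\sqrt{A^2+4\pi A}}{4\pi^2}.
\]
As $A\to0$, $\Phi(A)$ is asymptotic to the Euclidean bound $\sqrt{A/\pi}$. We call $M$ \emph{outward minimizing} if its perimeter cannot be decreased by adding a bounded set.

\begin{theorem}
\label{thm:main}
Suppose that $H_S\geq0$, that $M$ has an asymptotically hyperbolic end over $\Omega$, and that $W$ is a reference region. Assume one of the following:
\begin{enumerate}
\item[(a)] every loop in $W$ is contractible in $M$;
\item[(b)] $M$ is outward minimizing.
\end{enumerate}
Then
\begin{equation}
m_+(S)\geq\Phi(A_S).
\label{eq:main}
\end{equation}
When $A_S>0$, equality holds if and only if $A_S$ is attained by a totally geodesic round free-boundary disk $D$, and the component of $M\setminus D$ containing the distinguished end is the region inside a half-catenoid with waist $D$.
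\end{theorem}

Nothing is assumed about the number, topology, or geometry of the other ends. Condition (a) holds whenever $M$ is simply connected, as in the setting of \cite{Li}. It also holds whenever $\Gamma$ is a round circle.

\begin{corollary}
\label{cor:round}
Suppose that $H_S\geq0$ and that $M$, of any topology, has an asymptotically hyperbolic end over the unit disk. Let $\mu=3u_3$ and $(E,p)=\frac1{2\pi}\int_\Gamma\mu\,(1,y)\,d\sigma$. Then $\mu\geq0$ and
\[
\sqrt{E^2-|p|^2}\geq\left(\frac1{2\pi}\int_\Gamma\sqrt\mu\,d\sigma\right)^2\geq\Phi(A_S).
\]
\end{corollary}

The inequality between the outer terms is the hyperbolic analogue of Huisken's conjecture, in horizon-free form. The middle term is in general strictly smaller than the left one.

The same method controls the renormalized area
\[
\mathcal A(S)=\lim_{\delta\to0}\bigl(|S\cap\{x>\delta\}|-|\partial_\infty S|/\delta\bigr)
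\]
of \cite{GW,AM}. Let $M$ have asymptotically hyperbolic ends over two sets $\Omega_1,\Omega_2$ with disjoint closures, and be bounded outside these ends. Let $\Sigma^1_\infty,\Sigma^2_\infty$ be the boundaries of reference regions for the two ends, and set
\[
\mathcal I(S)=\mathcal A(\Sigma^1_\infty)+\mathcal A(\Sigma^2_\infty)-\mathcal A(S).
\]
Here $A_S>0$, because $M$ contains a tube joining the two ends. For $A>0$ and $0\leq c<1$, define
\begin{equation}
\alpha_A(c)=\Phi^{-1}\!\left(\frac{\Phi(A)}{\sqrt{1-c^2}}\right),
\qquad
\Psi(A)=A-\int_0^1\frac{\alpha_A(c)-A}{c^2}\,dc.
\label{eq:Psi}
\end{equation}
By \eqref{eq:catenoid}, $\alpha_A(c)$ is the area of the cross-section at angle $\arccos c$ of the catenoid with waist area $A$.

\begin{theorem}
\label{thm:area}
Let $M$ have two ends as above, with $H_S\geq0$. Suppose that $M$ is simply connected or outward minimizing. Then
\[
\mathcal I(S)\leq2\Psi(A_S)<2\kappa A_S,
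\qquad
\kappa=\frac{\sqrt\pi\,\Gamma(3/4)}{\Gamma(1/4)}=0.599\ldots
\]
Equality holds in the first inequality if and only if $S$ is a catenoid. The constant $\kappa$ cannot be lowered.
\end{theorem}

\begin{corollary}
\label{cor:gap}
The function $\Psi$ has a unique positive zero $A_*$. If the surface $S$ in Theorem~\ref{thm:area} is area-minimizing, then $A_S\geq A_*$, with equality only if $S$ is the catenoid of waist area $A_*$.
\end{corollary}

This catenoid has $a\approx0.85$. It is the one at which the least-area surface spanning two circles jumps to a pair of planes; see \cite{KZ}.

When $S$ is area-minimizing, $\mathcal I(S)$ and $A_S$ are, up to a common factor, the holographic mutual information of $\Omega_1$ and $\Omega_2$ \cite{RT} and their entanglement wedge cross-section \cite{TU}. The general inequality $\mathcal I\leq2A_S$ is known \cite{FH,TU}. Hayden, Parrikar, and Sorce bounded the gap $2A_S-\mathcal I$ from below when the spatial slice is $\mathbb H^2$, and asked about higher dimensions \cite{HPS}. Theorem~\ref{thm:area} gives the optimal bound in terms of $A_S$ in $\HH$: among all pairs of regions with a given cross-section, round disks have the largest mutual information.

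Our results are limited to dimension three. Conditions (a) and (b) are used only to obtain the sharp isoperimetric inequality for certain minimal surfaces, and we do not know whether they can be dropped. Without them we still obtain $m_+(S)\geq(A_S/2\pi)^2$ and $\mathcal I(S)\leq2\kappa A_S$; see Remark~\ref{rem:general}.

The proof follows \cite{EK} in minimizing a capillary energy and varying the contact angle. From \cite{Li} we take the observation that this energy controls the full perimeter along uncontrolled ends. Three further ingredients are needed.

First, the constant test function used in \cite{EK} is not sharp in $\HH$. We use $\cosh(\rho-d)$ instead, where $d$ is the intrinsic distance to the contact curve and $\rho$ is its maximum. Functions of a distance were used in stability arguments by Pogorelov \cite{Pogorelov}. This particular choice gives the monotonicity of
\[
\sqrt{1-c^2}\;\Phi(|\Sigma_c|),
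\]
where $\Sigma_c$ is a minimizer with contact angle $\arccos c$.

Second, large capillary surfaces need not become round. We avoid studying them by comparing the minimal energy with that of explicit competitors. Optimizing the shape of the competitors produces the square root in \eqref{eq:mass}.

Third, the freedom to have arbitrary ends lets us pass to the universal cover of $M$, where the extra sheets become uncontrolled ends.

Section~\ref{sec:preliminaries} constructs the minimizers. Section~\ref{sec:inequality} proves the inequalities, and Section~\ref{sec:rigidity} treats equality. The competitors are constructed in the Appendix.

\section{Preliminaries}
\label{sec:preliminaries}

Inequality \eqref{eq:main} is trivial when $A_S=0$. From now on we assume the hypotheses of Theorem~\ref{thm:main} and $A_S>0$.

For $G\subset M$ of locally finite perimeter, let $\Tr G\subset S$ be the set where the interior trace of $\mathbf 1_G$ equals one. The full perimeter of a bounded set $Z\subset M$ is $\overline P(Z)=P(Z;M)+|\Tr Z|$. Fix an exterior region $G_0$, by default $M_+$. For an exterior region $G$ and $c\in[0,1]$, set
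\[
s(G)=|\Tr G_0\setminus\Tr G|-|\Tr G\setminus\Tr G_0|,
\qquad
J_c(G)=P(G;M)-c\,s(G).
\]
A different choice of $G_0$ changes $J_c$ by a constant. For all small $\delta$, depending on $G$,
\begin{equation}
J_c=cJ_1+(1-c)J_0,
\qquad
J_1(G)=P(G;\HH\setminus\overline{U_\delta})-|\Tr G_0\setminus U_\delta|.
\label{eq:J}
\end{equation}

The area of a graph $r=v(\sigma,x)$ is
\begin{equation}
\iint x^{-2}\mathcal L(v)\,d\sigma\,dx,
\qquad
\mathcal L(v)=\sqrt{(1+k_\Gamma v)^2(1+v_x^2)+v_\sigma^2}.
\label{eq:graph}
\end{equation}
Both $\mathcal L(u)$ and $\mathcal L(u^0)$ are $1+O(x^2)$. Hence the renormalized areas exist, and so does
\[
\Lambda=\lim_{\delta\to0}\bigl(|\Sigma_\infty\setminus U_\delta|-|\Tr G_0\setminus U_\delta|\bigr).
\]

\begin{lemma}
\label{lem:lower}
Every exterior region satisfies $J_1(G)\geq\Lambda$.
\end{lemma}

\begin{proof}
Compare $W$ with $(G\setminus U_\delta)\cup(W\cap U_\delta)$. The two pieces are joined along the strip $\{x=\delta,\ u^0<r<u\}$, whose area is $O(\delta)$. The minimality of $W$ gives
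\[
|\Sigma_\infty\setminus U_\delta|\leq P(G;\HH\setminus\overline{U_\delta})+O(\delta).
\]
Now use \eqref{eq:J} and let $\delta\to0$.
\end{proof}

We minimize on a covering space $N$ of $M$. In case (b), let $N=M$. Otherwise let $\pi:\overline N\to\overline M$ be the universal covering. After decreasing $x_0$, every loop in $W\cup M_+$ can be pushed into $W$ along the $r$-lines. By (a), this set lifts homeomorphically to $N$. We fix a lift and keep the names $W$ and $M_+$. Exterior regions in $N$ are the sets that differ from $M_+$ by a relatively compact set. The quantities $\Tr$, $\overline P$, $s$, and $J_c$ are defined on $N$ as before, and $H_S$ also denotes the mean curvature of $\partial N$.

For $G\subset N$, let $n_G(p)$ be the number of points of $G$ above $p$. Its total variation is bounded by the perimeter of $G$, both in $M$ and in $\HH$, and $\pi(G)=\{n_G\geq1\}$. Thus projection maps exterior regions to exterior regions and increases neither $J_0$ nor $J_1$. Therefore, on $N$,
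\begin{equation}
J_0\geq A_S,\qquad J_1\geq\Lambda.
\label{eq:bounds}
\end{equation}
The Sobolev inequality in $\HH$, applied to the integer-valued function $n_Z$, gives
\begin{equation}
|Z|^{2/3}\leq C\,\overline P(Z)
\qquad\text{for relatively compact }Z\subset N.
\label{eq:sobolev}
\end{equation}
Define
\[
f(c)=\inf\{J_c(G):G\text{ is an exterior region in }N\}.
\]
As an infimum of affine functions, $f$ is concave. By \eqref{eq:bounds}, $f(c)\geq c\Lambda$.

\begin{proposition}
\label{prop:existence}
For every $c\in(0,1)$, the infimum $f(c)$ is attained. If $G$ is a minimizer, then $\Sigma=\overline{\partial G\cap N}$ is a nonempty compact smooth embedded minimal surface with no closed component. It meets $\partial N$ exactly along $\partial\Sigma$, where $G$ fills a wedge of opening $\pi-\arccos c$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We first prove coercivity. Fix $c<c'<1$, and choose $\beta\in(0,\pi/2)$ with $\cos\beta>c'$. Let $\eta(r)\in[0,1]$ be a cutoff that vanishes for $r\leq-r_0$ and equals one for $r\geq-r_0/2$. On $M_+$, the field
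\[
\xi=\cos\beta\;\eta(r)\,x\partial_r+\sin\beta\;x\partial_x
\]
satisfies $|\xi|\leq1$ and $\operatorname{div}\xi=-2\sin\beta+O(x)$. Moreover, $\langle\xi,\nu_S\rangle\to\cos\beta$ as $x\to0$. Choose $\delta$ so small that $\operatorname{div}\xi\leq0$ and $\langle\xi,\nu_S\rangle\geq c'$ for $x<\delta$. In this proof we take $G_0=M_+\cap\{x<\delta\}$.

For relatively compact $X\subset G_0$, the divergence theorem gives $c'|\Tr X|\leq P(X;N)$. Hence there is $\lambda>0$ such that
\begin{equation}
P(X;N)-c|\Tr X|\geq\lambda\overline P(X),
\qquad
P(Y;N)+c|\Tr Y|\geq\lambda\overline P(Y)
\label{eq:coercive}
\end{equation}
for all relatively compact $X\subset G_0$ and $Y\subset N$. Given an exterior region $G$, take $X=G_0\setminus G$ and $Y=G\setminus G_0$. Then
\[
J_c(G)\geq\lambda\bigl(\overline P(X)+\overline P(Y)\bigr)-2P(G_0;N).
\]
By \eqref{eq:sobolev}, $|G\triangle G_0|$ is bounded along a minimizing sequence.

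\medskip
\emph{Step 2.} We next confine the sequence, by the truncation argument of \cite{Li}. Let $\varrho\geq0$ be a smooth proper function on $\overline N$ with $|\nabla\varrho|\leq1$. Choose $t_0$ so that $\{\varrho<t_0\}$ contains $\partial G_0\cap N$. For $t>t_0$, let $G^t$ agree with $G$ on $\{\varrho<t\}$ and with $G_0$ elsewhere, and set
\[
V(t)=|(G\triangle G_0)\cap\{\varrho>t\}|.
\]
For almost every $t$, the slice $(G\triangle G_0)\cap\{\varrho=t\}$ has area at most $-V'(t)$. Applying \eqref{eq:coercive} and \eqref{eq:sobolev} to the parts of $X$ and $Y$ in $\{\varrho>t\}$ gives
\[
J_c(G)-J_c(G^t)\geq\lambda C^{-1}V(t)^{2/3}+2V'(t).
\]
If the left side is negative for almost every $t\in(t_0,t_1)$, then $V^{1/3}$ decreases at a definite rate. In that case $V(t_1)=0$, provided $t_1$ is large in terms of the volume bound from Step~1. In either case, some $t\leq t_1$ satisfies $J_c(G^t)\leq J_c(G)$.

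We may therefore minimize among sets that agree with $G_0$ outside a fixed compact set. On this class $J_0$ and $J_1$ are perimeters up to constants, so $J_c$ is lower semicontinuous by \eqref{eq:J}. BV compactness gives a minimizer.

\medskip
\emph{Step 3.} In a three-manifold with smooth boundary, minimizers of the capillary energy are smooth up to the boundary and satisfy Young's law \cite{Taylor,DPM}; see \cite[Theorem~1.1]{CEL} for the Riemannian statement. The surface $\Sigma$ is compact because $G$ is an exterior region, and it is nonempty because $|\Sigma|\geq A_S$. There are no closed minimal surfaces immersed in $\HH$.
\end{proof}

We will use the following form of Bol's inequality; see \cite{CG}. A branched minimal disk in $\HH$ with area $A$ and boundary length $L$ satisfies
\begin{equation}
L^2\geq A^2+4\pi A,
\label{eq:iso}
\end{equation}
with equality only for a totally geodesic round disk. The components of our minimizers need not be disks, but they satisfy the same inequality.

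\begin{lemma}
\label{lem:iso}
Every component $\Sigma'$ of the surface in Proposition~\ref{prop:existence} satisfies \eqref{eq:iso}.
\end{lemma}

\begin{proof}
Let $L_1,\ldots,L_j$ be the lengths of the boundary curves of $\Sigma'$. The function $\omega(L)=\sqrt{L^2+4\pi^2}-2\pi$ is convex and vanishes at $0$, so it is superadditive. It suffices to prove $|\Sigma'|\leq\sum_i\omega(L_i)$.

\medskip
\emph{Step 1.} Orient $\Sigma'$ as part of $\partial G$ and fix $\varepsilon>0$. We construct an integral current $T$ and a compactly supported integer-valued BV function $v$ with
\[
\mathbf M(T)\leq\sum_i\omega(L_i)+\varepsilon,
\qquad
T-\Sigma'=\partial[v].
\]
In case (b), let $T$ be the sum of least-area disks in $\HH$ spanning the boundary curves, and apply \eqref{eq:iso}. The function $v$ exists on $\HH$.

Otherwise, each boundary curve projects to a null-homotopic curve in $\overline M$. After a small perturbation this is a Jordan curve, null-homotopic in the intersection of $\overline M$ with a large ball. That intersection is compact with piecewise smooth mean-convex boundary, so the curve bounds a branched minimal disk in it \cite[Section~1]{MY}. Lifting these disks and adding thin annuli gives a current $T$ in $\overline N$.

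It remains to see that the cycle $T-\Sigma'$ bounds in $\overline N$. The set $\HH\setminus\overline M$ has no bounded component, since $H_S<0$ at a point of its boundary farthest from a given point. Hence every embedded sphere in $M$ bounds a ball in $M$. The sphere theorem gives $\pi_2(M)=0$, and the Hurewicz theorem gives $H_2(N)=0$. Thus $v$ exists and is supported in $\overline N$.

\medskip
\emph{Step 2.} Let $G'=N\cap\{\mathbf 1_G+v\geq1\}$. This is an exterior region. The boundary of the current $[\mathbf 1_G+v]$ is $\partial[G]-\Sigma'+T$. By the coarea formula,
\begin{equation}
J_i(G')\leq J_i(G)-|\Sigma'|+\mathbf M(T),\qquad i=0,1.
\label{eq:replace}
\end{equation}
For $i=1$ in case (b), we also used that intersecting with an outward minimizing set does not increase perimeter. By \eqref{eq:J}, inequality \eqref{eq:replace} holds for $J_c$ as well. The minimality of $G$ gives $|\Sigma'|\leq\mathbf M(T)$. Let $\varepsilon\to0$.
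\end{proof}

\section{Proof of the inequalities}
\label{sec:inequality}

Set
\[
F(A)=\frac{\Phi'(A)}{\Phi(A)}=\frac1{A+2\pi}+\frac{A+2\pi}{A^2+4\pi A}.
\]
Then
\begin{equation}
AF(A)=\frac A{A+2\pi}+\frac{A+2\pi}{A+4\pi}
\quad\text{increases strictly from }\tfrac12\text{ to }2.
\label{eq:AF}
\end{equation}
In particular, $1/F$ is strictly subadditive.

Let $\Sigma$ be a compact minimal surface immersed in $\HH$. Let $h$ be its second fundamental form, $K$ its Gauss curvature, and $k$ the geodesic curvature of its boundary, positive on a round disk. Define
\[
Q_\Sigma(\phi)=\int_\Sigma|\nabla\phi|^2+(2-|h|^2)\phi^2+\int_{\partial\Sigma}k\,\phi^2.
\]
The next lemma is the central estimate.

\begin{lemma}
\label{lem:test}
Let $\Sigma$ be connected, with area $A$, boundary length $L$, and Euler characteristic $\chi$. Let $d$ be the intrinsic distance to $\partial\Sigma$, let $\rho=\max d$, and let $\phi=\cosh(\rho-d)/\cosh\rho$. Then
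\begin{equation}
Q_\Sigma(\phi)\leq\frac{A+2\pi\chi}{\cosh^2\rho}+2L\tanh\rho-\frac12\int_\Sigma|h|^2\phi^2.
\label{eq:test}
\end{equation}
If $\Sigma$ satisfies \eqref{eq:iso}, then $Q_\Sigma(\phi)\leq F(A)L^2$, with equality only if $\Sigma$ is a totally geodesic round disk.
\end{lemma}

\begin{proof}
\emph{Step 1.} For $0\leq t<\rho$, set
\[
Z_t=\{d>t\},\qquad \ell(t)=|\{d=t\}|,\qquad e(t)=-\int_{Z_t}K.
\]
We use the Fiala--Hartman theory of parallel curves \cite{Hartman}, \cite[Chapter~4]{SST}. For almost every $t$, the closure of $Z_t$ is a surface with piecewise smooth boundary. The function $\ell$ agrees almost everywhere with a BV function, $\ell(0+)=L$, and
\[
d\ell\leq-\bigl(2\pi\chi(Z_t)+e(t)\bigr)\,dt
\]
as measures on $(0,\rho)$.

Each component of $\{d\leq t\}$ contains a component of $\partial\Sigma$. Since $\Sigma$ is connected, it also contains a component of $\partial Z_t$. It thus has at least two boundary curves and nonpositive Euler characteristic. Therefore $\chi(Z_t)\geq\chi$, and
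\begin{equation}
e(t)\,dt\leq-d\ell-2\pi\chi\,dt.
\label{eq:fiala}
\end{equation}

\medskip
\emph{Step 2.} Regard $\phi$ as a function of $t$. It satisfies
\[
\phi(0)=1,\quad \phi'(0)=-\tanh\rho,\quad \phi'(\rho)=0,\quad \phi'\leq0,\quad \phi''=\phi.
\]
Gauss--Bonnet gives $\int_{\partial\Sigma}k=2\pi\chi+e(0)$. Integrating by parts, applying \eqref{eq:fiala}, and integrating by parts again, we obtain
\begin{align*}
\int_{\partial\Sigma}k+\int_\Sigma K\phi^2
&=2\pi\chi-\int_0^\rho(\phi^2)'e\,dt\\
&\leq2\pi\chi\,\phi(\rho)^2+\int_0^\rho(\phi^2)'\,d\ell\\
&=\frac{2\pi\chi}{\cosh^2\rho}+2L\tanh\rho-\int_0^\rho(\phi^2)''\ell\,dt.
\end{align*}
The Gauss equation $K=-1-\frac12|h|^2$ gives $2-|h|^2=3+K-\frac12|h|^2$. Moreover,
\[
(\phi')^2+3\phi^2-(\phi^2)''=\phi^2-(\phi')^2=\frac1{\cosh^2\rho}.
\]
Since $\int_0^\rho\ell\,dt=A$, this proves \eqref{eq:test}.

\medskip
\emph{Step 3.} Put $B=A+2\pi$ and $\tau=\tanh\rho$. Since $\chi\leq1$, inequalities \eqref{eq:test} and \eqref{eq:iso} give
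\[
Q_\Sigma(\phi)\leq B(1-\tau^2)+2L\tau\leq B+\frac{L^2}B
\leq\left(\frac B{A^2+4\pi A}+\frac1B\right)L^2=F(A)L^2.
\]
Equality forces $\chi=1$ and equality in \eqref{eq:iso}, so $\Sigma$ is a totally geodesic round disk.
\end{proof}

For $c\in(0,1)$, let $f'_+$ be the right derivative of $f$ and define
\begin{equation}
A(c)=f(c)-cf'_+(c),
\qquad
m(c)=\sqrt{1-c^2}\;\Phi(A(c)).
\label{eq:Am}
\end{equation}
Since $f$ is concave, $A(c)$ is nondecreasing. Wherever $f$ is differentiable, every minimizer $G$ satisfies $s(G)=-f'(c)$, so its boundary $\Sigma$ has area $A(c)$. In particular, $A(c)\geq A_S$ for all $c$.

\begin{proposition}
\label{prop:monotone}
The function $m$ is nondecreasing on $(0,1)$, and $m\geq\Phi(A_S)$. Equivalently to the last assertion, $A(c)\geq\alpha_{A_S}(c)$.
\end{proposition}

\begin{proof}
Almost every $c$ is a point where $f$ has a second-order Taylor expansion. Fix such a $c$ and a minimizer $G$ with boundary $\Sigma$. Write $\gamma=\sqrt{1-c^2}$.

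Given $\phi\in C^\infty(\Sigma)$, deform $G$ by a compactly supported flow tangent to $\partial N$ that moves $\Sigma$ into $G$ with normal speed $\phi$. The resulting family $G_t$ satisfies
\[
\frac d{dt}\Big|_{0}s(G_t)=\frac1\gamma\int_{\partial\Sigma}\phi,
\qquad
\frac d{dt}\Big|_{0}J_c(G_t)=0,
\qquad
\frac{d^2}{dt^2}\Big|_{0}J_c(G_t)=Q_\Sigma(\phi)-\frac1\gamma\int_{\partial\Sigma}H_S\phi^2.
\]
The last identity is the second variation formula of \cite{RS}, with ambient Ricci curvature $-2$. Its boundary term has been rewritten using $H_\Sigma=0$, as in \cite{EK}.

We have $f(c+t)\leq J_c(G_t)-t\,s(G_t)$, with equality at $t=0$. Comparing second-order terms gives
\begin{equation}
f''(c)\leq Q_\Sigma(\phi)-\frac1\gamma\int_{\partial\Sigma}H_S\phi^2-\frac2\gamma\int_{\partial\Sigma}\phi.
\label{eq:barrier}
\end{equation}
By density in $H^1(\Sigma)$, this holds for Lipschitz $\phi$.

Let the components of $\Sigma$ have areas $A_i$ and boundary lengths $L_i$. On the $i$th component, take the function from Lemma~\ref{lem:test} multiplied by $(\gamma F(A_i)L_i)^{-1}$. Lemmas~\ref{lem:iso} and~\ref{lem:test}, the hypothesis $H_S\geq0$, and the subadditivity of $1/F$ give
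\begin{equation}
f''(c)\leq-\frac1{1-c^2}\sum_i\frac1{F(A_i)}\leq-\frac1{(1-c^2)F(A(c))}.
\label{eq:ode}
\end{equation}
Since $A'=-cf''$ almost everywhere, it follows that
\[
\frac d{dc}\log\Phi(A(c))\geq\frac c{1-c^2}
\]
almost everywhere. The function $\log\Phi(A(c))$ is nondecreasing, so its increments are at least the integrals of its derivative. Thus $m$ is nondecreasing. Finally, $m(0+)=\Phi(A(0+))\geq\Phi(A_S)$.
\end{proof}

The identity $(f/c)'=-A/c^2$ holds almost everywhere. Together with $f(c)\geq c\Lambda$, it gives
\begin{equation}
\frac{f(c)}c-\Lambda\geq\int_c^1\frac{A(t)}{t^2}\,dt.
\label{eq:integrated}
\end{equation}
Both theorems follow from this inequality, the first as $c\to1$ and the second as $c\to0$.

\begin{proposition}
\label{prop:limit}
For every $c_0\in(0,1)$, one has $m(c_0)\leq m_+(S)$.
\end{proposition}

\begin{proof}
We have $\Phi(A)\leq(1+A/2\pi)^2$ and $1-t^2\leq2(1-t)$. For $t\geq c_0$, Proposition~\ref{prop:monotone} therefore gives
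\[
A(t)\geq2\pi\sqrt{m(c_0)}\,\bigl(2(1-t)\bigr)^{-1/4}-2\pi.
\]
Take $c=1-\varepsilon^4/2$ with $\varepsilon$ small. By \eqref{eq:integrated},
\[
\frac{f(c)}c-\Lambda\geq\frac{4\pi}3\sqrt{m(c_0)}\;\varepsilon^3-O(\varepsilon^4).
\]

For the opposite estimate, let $\bar\mu>\mu$ be a smooth function on $\Gamma$, and put $b=\bar\mu^{-1/2}$. The regions $G_\varepsilon$ of Lemma~\ref{lem:competitor} lift to $N$. They give
\begin{align*}
\frac{f(c)}c-\Lambda
&\leq J_1(G_\varepsilon)-\Lambda+\frac{1-c}c\,J_0(G_\varepsilon)\\
&\leq\varepsilon^3\int_\Gamma\left(\frac{\mu^2b^3}6+\frac1{2b}\right)d\sigma+o(\varepsilon^3)
\leq\frac{2\varepsilon^3}3\int_\Gamma\sqrt{\bar\mu}\,d\sigma+o(\varepsilon^3).
\end{align*}
Hence $2\pi\sqrt{m(c_0)}\leq\int_\Gamma\sqrt{\bar\mu}\,d\sigma$. Let $\bar\mu$ converge uniformly to the continuous function $\mu$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
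Propositions~\ref{prop:monotone} and~\ref{prop:limit} give
\begin{equation}
\Phi(A_S)\leq m(c)\leq m_+(S)\qquad\text{for all }c\in(0,1).
\label{eq:chain}
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:round}]
Consider the totally geodesic hemispheres over the disks $\{|y|<t\}$, $0<t<1$. They lie in $M$ when $t$ is small, and each of them lies in $M$ near infinity. By the strong maximum principle, none of them touches $S$. So the half-space $W$ over the unit disk is contained in $M$. It is a simply connected reference region with $u_3^0=0$, and Theorem~\ref{thm:main}(a) applies.

For $\beta\in\mathbb R^2$ with $|\beta|<1$, the Cauchy--Schwarz inequality gives
\[
m_+(S)\leq\frac1{2\pi}\int_\Gamma\mu\,(1-\beta\cdot y)\,d\sigma\cdot\frac1{2\pi}\int_\Gamma\frac{d\sigma}{1-\beta\cdot y}
=\frac{E-\beta\cdot p}{\sqrt{1-|\beta|^2}}.
\]
The infimum of the right side over $\beta$ is $\sqrt{E^2-|p|^2}$.
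\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:area}]
Here $N=M$ for both ends. Taking complements in $M$ exchanges the exterior regions of the two ends. Use $G_0$ for the first end and $M\setminus G_0$ for the second, and mark the corresponding quantities with indices $1$ and $2$. Then $s_2(M\setminus G)=-s_1(G)$, so
\[
f_1(c)+f_2(c)\leq2A_S,
\qquad
\Lambda_1+\Lambda_2=\mathcal I(S).
\]
Add \eqref{eq:integrated} for the two ends, use $1/c=1+\int_c^1t^{-2}\,dt$, and let $c\to0$. This gives
\begin{equation}
\mathcal I(S)\leq2A_S-\int_0^1\frac{A_1(t)+A_2(t)-2A_S}{t^2}\,dt\leq2\Psi(A_S),
\label{eq:two}
\end{equation}
where the last step is Proposition~\ref{prop:monotone}.

By definition, $\alpha=\alpha_A(c)$ satisfies $\int_A^\alpha F=-\frac12\log(1-c^2)$. By \eqref{eq:AF}, the ratio $\alpha_A(c)/A$ decreases strictly from $(1-c^2)^{-1}$ to $(1-c^2)^{-1/4}$ as $A$ runs through $(0,\infty)$. Therefore $\Psi(A)/A$ is continuous and increases strictly from $-\infty$ to
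\begin{equation}
1-\int_0^1\frac{(1-c^2)^{-1/4}-1}{c^2}\,dc=\frac{\sqrt\pi\,\Gamma(3/4)}{\Gamma(1/4)}=\kappa.
\label{eq:kappa}
\end{equation}
This proves $\Psi(A_S)<\kappa A_S$. It also shows that $\Psi$ has a unique positive zero $A_*$.
\end{proof}

\begin{remark}
\label{rem:general}
If neither (a) nor (b) is assumed, take $N=M$. Lemma~\ref{lem:iso} is then unavailable. For disk components, \eqref{eq:iso} still holds, so $Q_\Sigma(\phi)\leq F(A)L^2\leq2L^2/A$. For components with $\chi\leq0$, we have $A\leq L$, because a Busemann function has Laplacian at least one on a minimal surface. Then \eqref{eq:test} gives $Q_\Sigma(\phi)\leq2L\leq2L^2/A$. The proofs above now apply with $F(A)$ replaced by $2/A$ and $\Phi(A)$ replaced by $(A/2\pi)^2$. Thus, with no topological or minimizing hypothesis on $M$,
\[
m_+(S)\geq(A_S/2\pi)^2,
\qquad\text{and in the two-ended case}\qquad
\mathcal I(S)\leq2\kappa A_S.
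\]
\end{remark}

\section{Rigidity and sharpness}
\label{sec:rigidity}

We begin with the model. If $\Gamma$ is a round circle, the convex hull property shows that $\Sigma_\infty$ is the totally geodesic plane spanning it.

\begin{proposition}
\label{prop:catenoid}
Let $S=\Cat_a$, let $M$ be the side containing the axis, and let $A=2\pi(\cosh a-1)$. Then
\[
A_S=A,\qquad m_+(S)=\Phi(A),\qquad \mathcal I(S)=2\Psi(A).
\]
\end{proposition}

\begin{proof}
The projection $(R,\vartheta,z)\mapsto(R,\vartheta,0)$ does not increase area. Every $z$-line through the open waist disk lies in $M$ and joins the two ends. Hence $A_S=A$.

Place the upper end over the unit disk, with $z$ translated so that
\[
e^{-z}=\sqrt{|y|^2+x^2},\qquad \sinh R=|y|/x,
\]
and $z\to0$ along the end. By \eqref{eq:catenoid},
\[
\frac{dz}{dR}=\frac{\tan\theta}{\cosh R}=\frac{\Phi(A)+o(1)}{\sinh^3R}.
\]
Thus $z=-\frac13\Phi(A)x^3+o(x^3)$, and $\mu\equiv\Phi(A)$.

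When the area $\alpha$ of a cross-section increases by $d\alpha$, the area of the catenoid increases by $d\alpha/\cos\theta$. Each half of $S$ therefore contributes
\[
\lim_{\alpha\to\infty}\left(\alpha-\int_A^\alpha\frac{d\alpha'}{\cos\theta}\right)
=A-\int_0^1\left(\frac1c-1\right)d\alpha_A(c)=\Psi(A)
\]
to $\mathcal I(S)$. Here we used that renormalized area is invariant under isometries \cite{GW,AM}.
\end{proof}

\begin{lemma}
\label{lem:rigidity}
Suppose that $A(c)=\alpha_{A_S}(c)$ for almost every $c\in(0,1)$. Then $S$ contains a half-catenoid whose waist disk $D$ has area $A_S$ and satisfies $D\cap S=\partial D$. The region inside this half-catenoid is the component of $M\setminus D$ containing the distinguished end.
\end{lemma}

\begin{proof}
\emph{Step 1.} The identity $(f/c)'=-\alpha_{A_S}/c^2$ shows that $f$ is smooth and that equality holds throughout \eqref{eq:ode} for every $c$. Let $G_c$ be any minimizer, with boundary $\Sigma_c$. By strict subadditivity, $\Sigma_c$ is connected. By Lemma~\ref{lem:test}, it is a totally geodesic round disk, of area $\alpha_{A_S}(c)$. By \eqref{eq:barrier}, $H_S=0$ along $\partial\Sigma_c$. Moreover, $s(G_c)=-f'(c)$ is continuous in $c$.

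\medskip
\emph{Step 2.} We show that the minimizers are nested. For $c<c'$, submodularity of perimeter gives
\[
J_c(G_c\cup G_{c'})+J_{c'}(G_c\cap G_{c'})
\leq f(c)+f(c')-(c'-c)\,|\Tr G_{c'}\setminus\Tr G_c|.
\]
So $G_c\cup G_{c'}$ minimizes $J_c$ and has the same trace as $G_c$. By Step~1 it is bounded by the same disk. Hence $G_{c'}\subset G_c$.

The circles $\partial\Sigma_c$ and $\partial\Sigma_{c'}$ are disjoint. At a common point, $G_{c'}$ would fill a wedge of larger opening than $G_c$, contradicting the inclusion.

\medskip
\emph{Step 3.} Let $T\subset\partial N$ be the closure of $\Tr G_c\setminus\Tr G_{c'}$. It is a compact surface bounded by these two circles. We claim that it is minimal.

Otherwise $H_S>0$ on a connected open set $V\subset T$. By Step~1, $V$ meets no contact circle. So, for each $t$, the set $V$ is either contained in $\Tr G_t$ or disjoint from it. The first alternative holds at $t=c$ and the second at $t=c'$. Since the traces are nested, $s(G_t)$ must jump by at least $|V|$. This contradicts continuity.

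A component of $T$ bounded by only one of the circles would be a totally geodesic disk, by the convex hull property. This is impossible, since $\partial N$ meets $\Sigma_c$ and $\Sigma_{c'}$ transversely. Thus $T$ is connected.

\medskip
\emph{Step 4.} We now identify $T$. By \eqref{eq:catenoid} and \eqref{eq:Psi}, there is a catenoid of waist area $A_S$ that has $\pi(\Sigma_c)$ as a cross-section and is tangent to $\pi(T)$ along its boundary. Uniqueness for the Cauchy problem and analytic continuation show that $\pi(T)$ lies in this catenoid. The same argument at $c'$ produces the same catenoid. The surface $\pi(T)$ leaves $\pi(\partial\Sigma_c)$ in the direction away from the waist, so both cross-sections belong to the same half.

Consequently, the disks $\pi(\Sigma_c)$, $0<c<1$, are exactly the cross-sections of one open half-catenoid. Their boundaries lie in $S$, so $S$ contains the closed half-catenoid. Their interiors lie in $M$, so $M$ contains the solid region $\mathcal C$ inside it.

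The part of $\mathcal C$ beyond $\pi(\Sigma_c)$ lifts to a set in $N$ with relative boundary $\Sigma_c$, lying on the same side as $G_c$. Since $N$ is connected, this lift is $G_c$. Hence $\mathcal C$ is an exterior region of $M$.

The waist disk $D$ lies in $\overline M$ and is orthogonal to $S$ along $\partial D$. By the strong maximum principle, its interior does not meet $S$. This completes the proof.
\end{proof}

\begin{proof}[Equality in Theorem~\ref{thm:main}]
If $m_+(S)=\Phi(A_S)$, then \eqref{eq:chain} gives $m(c)=\Phi(A_S)$ for all $c$, and Lemma~\ref{lem:rigidity} applies. The converse follows from the computation of $\mu$ in Proposition~\ref{prop:catenoid}.
\end{proof}

\begin{proof}[Equality and sharpness in Theorem~\ref{thm:area}]
Catenoids give equality by Proposition~\ref{prop:catenoid}. By \eqref{eq:kappa}, large catenoids show that $\kappa$ is optimal.

Conversely, suppose that $\mathcal I(S)=2\Psi(A_S)$. Then \eqref{eq:two} gives $A_1(c)=A_2(c)=\alpha_{A_S}(c)$ almost everywhere. By Lemma~\ref{lem:rigidity}, $S$ contains closed half-catenoids $C_1$ and $C_2$ of waist area $A_S$, one for each end.

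If $C_1$ and $C_2$ share an open set, they lie on one catenoid. As their ends are different, they are its two halves. If they share no open set, the computation in Proposition~\ref{prop:catenoid} gives
\[
\mathcal I(S)=2\Psi(A_S)-|S\setminus(C_1\cup C_2)|.
\]
Then $S=C_1\cup C_2$. Since $S$ is smooth and has no boundary, $C_1$ and $C_2$ are again opposite halves of one catenoid. In both cases $M$ contains the solid catenoid, whose boundary lies in $S$. Since $M$ is connected, it is the solid catenoid.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $W_1,W_2$ be the reference regions. Keep $M$ in the parts of the two ends where $x<\delta$, and replace it by $W_1\cup W_2$ elsewhere. As in Lemma~\ref{lem:lower}, the junction has area $O(\delta)$. Since $S$ is area-minimizing, letting $\delta\to0$ gives $\mathcal I(S)\geq0$.

Theorem~\ref{thm:area} now gives $\Psi(A_S)\geq0$, that is, $A_S\geq A_*$. If $A_S=A_*$, then $\mathcal I(S)=0=2\Psi(A_S)$, so $S$ is a catenoid.
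\end{proof}

\appendix

\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

We construct the competitors used in Proposition~\ref{prop:limit}. Their boundaries stay close to $\Sigma_\infty$ and reach $S$ at height $x=\varepsilon b(\sigma)$.

\begin{lemma}
\label{lem:competitor}
Let $b$ be a smooth positive function on $\Gamma$. For small $\varepsilon>0$, there are exterior regions $G_\varepsilon\subset W\cup M_+$ with Lipschitz boundary such that
\[
J_0(G_\varepsilon)\leq\frac1\varepsilon\int_\Gamma\frac{d\sigma}b+O(1),
\qquad
J_1(G_\varepsilon)\leq\Lambda+\frac{\varepsilon^3}6\int_\Gamma\mu^2b^3\,d\sigma+o(\varepsilon^3).
\]
\end{lemma}

\begin{proof}
Let $w=u-u^0\geq0$. This function is $C^3$ up to $x=0$ and vanishes there to second order. Hence, uniformly in $\sigma$,
\begin{equation}
w=\tfrac13\mu x^3+o(x^3),\qquad w_x=\mu x^2+o(x^2),\qquad w_\sigma=o(x^2).
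\label{eq:w}
\end{equation}
Let $\eta(x)\in[0,1]$ be a cutoff that equals one for $x\leq x_0/4$ and vanishes for $x\geq x_0/2$. Set
\[
\zeta=\eta\,w\,\min\{1,(\varepsilon b/x)^3\}.
\]
Let $G_\varepsilon$ be $\{r<u^0+\zeta\}$ in $U_{x_0}$ and $W$ elsewhere. Since $0\leq\zeta\leq w$, with $\zeta=w$ for $x\leq\varepsilon b$, this is an exterior region.

The part of $\partial G_\varepsilon$ with $x\leq\varepsilon b$ lies in $S$. Also $\mathcal L(u^0+\zeta)=1+O(x^2)$, uniformly in $\varepsilon$. So \eqref{eq:graph} gives the bound for $J_0$.

By \eqref{eq:J},
\[
J_1(G_\varepsilon)-\Lambda=\lim_{\delta\to0}\iint_{\delta<x<x_0}x^{-2}\bigl(\mathcal L(u^0+\zeta)-\mathcal L(u^0)\bigr)\,d\sigma\,dx.
\]
Expand the integrand in $\zeta$. Since $\Sigma_\infty$ is minimal, the linear term integrates to a boundary term on $\{x=\delta\}$. That term has size $O(\delta^{-2}|u^0_x|\,|w|)=O(\delta^2)$ and disappears in the limit. For the remainder, note that the Hessian of $\mathcal L$ in the variables $(v,v_\sigma,v_x)$ is bounded along the segment from $u^0$ to $u^0+\zeta$. Its $(v_x,v_x)$ entry tends to $1$ as $x\to0$.

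On $\{x<\varepsilon b\}$, we have $\zeta=w$. By \eqref{eq:w}, the remainder contributes
\[
\frac12\int_\Gamma\int_0^{\varepsilon b}\bigl(\mu^2+o(1)\bigr)x^2\,dx\,d\sigma
=\frac{\varepsilon^3}6\int_\Gamma\mu^2b^3\,d\sigma+o(\varepsilon^3).
\]

On $\{x>\varepsilon b\}$, we have $\zeta=\varepsilon^3b^3\eta\,w/x^3$. By \eqref{eq:w},
\[
|\zeta|+|\zeta_\sigma|+|\zeta_x|\leq\varepsilon^3\,q(x)/x,
\]
where $q$ is a bounded function, independent of $\varepsilon$, that tends to zero as $x\to0$. This part contributes at most
\[
C\varepsilon^6\int_{\varepsilon\min b}^{x_0}q(x)^2x^{-4}\,dx=o(\varepsilon^3).
\]
Adding the two contributions proves the lemma.
\end{proof}

\end{document}
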